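\documentclass[11pt, reqno]{article}
\usepackage{amsfonts,amsmath,amsthm,amssymb}

\def\b{\mathbb }
\def\phi{\varphi }
\def\epsilon{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\diag}{diag}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}

\begin{document}

\title{A positive product formula for Bessel functions of type $A$\\ at $\beta=3/2$ in all ranks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For $\beta=1,2,4$, the addition of randomly rotated Hermitian $N\times N$-matrices over $\b R,\b C,\b H$ yields a positive product formula for the Dunkl-type Bessel functions of type $A_{N-1}$ with multiplicity $k=\beta/2$. Such a formula is conjectured for every $\beta>0$, although no matrices are available then. We prove the conjecture for $\beta=3/2$ and all $N$. This appears to be the first non-classical $\beta>0$ for which it is established in every rank. The representing measures come from sums of complex Hermitian matrices, with the Haar measure tilted by a positive weight built from the Riemann theta function of the spectral curve $\det(zI-X-tY)=0$. The proof rests on a divergence identity on the space of these curves and on a capacity estimate for the singular ones.
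\end{abstract}

\section{Introduction}

We start from the following question. Let
$$\Xi_N:=\{x\in\b R^N:\ x_1\ge\ldots\ge x_N\},$$
and write $s(X)\in\Xi_N$ for the spectrum of a Hermitian matrix $X$. Take two Hermitian matrices with spectra $x,y$ over $\b R$, $\b C$ or $\b H$, of real dimension $\beta=1,2$ or $4$, and rotate one of them uniformly at random. The law $\mu_{x,y}\in M^1(\Xi_N)$ of the spectrum of their sum is characterized by the product formula
\begin{equation}\label{product}
J_k(x,\lambda)\,J_k(y,\lambda)=\int_{\Xi_N}J_k(\xi,\lambda)\>d\mu_{x,y}(\xi)\qquad(\lambda\in\b C^N),
\end{equation}
where $J_k$ is the Dunkl-type Bessel function of type $A_{N-1}$ with multiplicity $k=\beta/2$. The functions $J_k$ exist for all $k\ge0$. Does (\ref{product}) still hold with probability measures when there are no matrices to add?

An affirmative answer, for all root systems, is a conjecture of long standing in Dunkl theory; see \cite{R3} and \cite{RV3}. It is the hypothesis under which R\"osler and Voit \cite{RV2} propose to carry their limit theorems for radial random walks over to Weyl chambers. In random matrix theory it is known as the positivity conjecture for $\beta$-addition \cite{GM}, and it is a continuous analogue of Stanley's conjecture \cite{St} on products of Jack polynomials.

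Apart from rank one and the multiplicities of symmetric spaces, positive product formulas are known for three continuous series of type $B$ derived from matrix cones \cite{R4}, and for $k=1$ and all Coxeter groups \cite{BBO}. For general $k$ there are results for special factors, namely spherical means \cite{R3} and rank-one perturbations in type $A$ \cite{FR}. The limit $\beta\to\infty$ is the finite free convolution \cite{GM}. As far as we know, in type $A$ formula (\ref{product}) has not been proved for all $N$ for any $k>0$ other than $1/2$, $1$ and $2$. Our main result provides such a multiplicity.

\begin{theorem}\label{main}
Let $k=3/4$ and $N\in\b N$. For all $x,y\in\Xi_N$ there is a unique probability measure $\mu_{x,y}$ on $\Xi_N$ with compact support such that (\ref{product}) holds. Its support is contained in the Horn polytope
$$\{s(X+Y):\ X,Y\text{ complex Hermitian},\ s(X)=x,\ s(Y)=y\}.$$
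\end{theorem}

The case $N\le2$ is classical, and we assume $N\ge3$ from now on. The measures are obtained from a matrix model. Let $H_N(\b F)$ be the space of Hermitian matrices over $\b F=\b R,\b C$, and fix $Y=\diag(y)$ with distinct entries. A generic $X\in H_N(\b C)$ determines a smooth plane curve $\det(zI-X-tY)=0$ of genus $g=(N-1)(N-2)/2$, together with a point $u$ of a real torus $\b R^g/\b Z^g$ in its Jacobian. We put
\begin{equation}\label{weight}
W_y(X):=\theta(u)^2\,A^{1/2}.
\end{equation}
Here $\theta$ is the Riemann theta function. The factor $A>0$ depends on the curve only and compares the Lebesgue measures of $H_N(\b R)$ and $H_N(\b C)$; see Definition \ref{defA}.

\begin{theorem}\label{model}
Let $k=3/4$ and $y_1>\ldots>y_N$. For almost all $x\in\Xi_N$, the measure $\mu_{x,y}$ is the law of $s(U\diag(x)U^*+Y)$, where the unitary matrix $U$ has a density proportional to $W_y(U\diag(x)U^*)$ with respect to the Haar measure.
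\end{theorem}

\begin{corollary}\label{hyper}
For $k=3/4$ and every $N$, the assignment $\delta_x*\delta_y:=\mu_{x,y}$ defines a commutative hypergroup on $\Xi_N$ in the sense of \cite[Section 2.2]{RV2}, with identity $0$ and involution $\bar x=(-x_N,\ldots,-x_1)$. The functions $J_k(\,.\,,i\lambda)$, $\lambda\in\b R^N$, are characters.
\end{corollary}

In particular, every law on $\Xi_N$ generates a random walk for $\beta=3/2$. We stress that the conjecture for general $\beta$ is not settled here.

In outline, the proof runs as follows. Shifting one eigenvalue of $X+tY$ with the eigenvectors fixed is a vector field whose divergence equals $\beta$ times a Coulomb force. We rewrite this fact for $\beta=1$ in terms of theta constants and combine it with the addition formula for $\theta$. The outcome is the same identity with $\beta=3/2$ for the weight (\ref{weight}), valid on functions of the curve. It shows that the passage from $s(X)$ to $s(X+Y)$ commutes with the Dunkl Laplacian, and a Liouville-type argument then gives (\ref{product}). Spectral curves were brought into Horn's problem by Speyer \cite{Sp}, and their description by theta functions which we use is due to Vinnikov \cite{V2}.

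Section 2 collects the known results on Bessel functions and spectral curves which are needed. The divergence identity is proved in Section 3. In Section 4 we show that singular curves contribute no boundary terms, and Section 5 contains the proofs of the results above.

\section{Bessel functions and spectral curves}

\subsection{Bessel functions of type $A$}

Put $\varpi(x)=\prod_{i<j}(x_i-x_j)$, $w_k=|\varpi|^{2k}$ and $\gamma=kN(N-1)/2$. On symmetric functions, the Dunkl Laplacian is
$$\Delta_k=\sum_i\partial_i^2+2k\sum_{i<j}\frac{\partial_i-\partial_j}{x_i-x_j}.$$
The function $J_k(x,\lambda)$ is entire, permutation invariant in each argument, and symmetric under $x\leftrightarrow\lambda$. It satisfies $J_k(0,\lambda)=1$ and $\Delta_kJ_k(\,.\,,\lambda)=|\lambda|^2J_k(\,.\,,\lambda)$ for real $\lambda$. By \cite{R2}, $J_k(\,.\,,\lambda)$ is the Laplace transform of a probability measure on the convex hull of the permutations of $\lambda$. Hence for $x,x',\lambda\in\Xi_N$,
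\begin{equation}\label{Jbound}
0<J_k(x,\lambda)\le e^{\langle x,\lambda\rangle},\qquad J_k(x',\lambda)\le e^{|\lambda||x-x'|}J_k(x,\lambda).
\end{equation}
The heat semigroup $(T_t)$ of $\Delta_k$ on $(\Xi_N,w_k\,dx)$ has the symmetric Markov kernel
\begin{equation}\label{heat}
\Gamma_t(x,x')=c\,t^{-\gamma-N/2}\,e^{-(|x|^2+|x'|^2)/4t}\,J_k(x,x'/2t),
\end{equation}
see \cite{R1}. A bounded measure on $\Xi_N$ is determined by its integrals against the $J_k(\,.\,,i\lambda)$, $\lambda\in\b R^N$; see \cite{RV1}.

\subsection{Spectral curves}

Until Section 5 we fix $Y=\diag(y)$ with $y_1>\ldots>y_N$. For a complex $N\times N$-matrix $X$ let
$$p_X(z,t):=\det(zI-X-tY).$$
This polynomial lies in the affine space $\mathcal P$ of dimension $N(N+1)/2$ which consists of all $\prod_j(z-ty_j)+(\text{terms of degree}<N)$. The projective curve $C_p$ of $p\in\mathcal P$ meets the line at infinity in $N$ distinct points. Let $\mathfrak d(X)$ be the discriminant of $p_X$. It is a nonzero polynomial in $X$, real on $H_N(\b C)$, and it vanishes precisely if the curve is singular. Put
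$$\mathcal H:=\{p_X:\ X\in H_N(\b C),\ \mathfrak d(X)\ne0\}.$$
We write $K$ for the canonical bundle, and use the following facts.

\begin{enumerate}\itemsep=0pt
\item[\rm{(a)}] Let $C_p$ be smooth and $p_X=p$. The cokernel of $zI-X-tY$ is $\mathcal L_X(1)$, where $\mathcal L_X$ is a line bundle of degree $g-1$ without sections. The map $X\mapsto\mathcal L_X$ is a bijection from the classes modulo diagonal conjugation onto the set of all such bundles. Transposition corresponds to $\mathcal L\mapsto K\otimes\mathcal L^{-1}$, and $X$ can be recovered analytically from $(p,\mathcal L)$. See \cite{V1}, \cite{HV}.
\item[\rm{(b)}] The set $\mathcal H$ is open among the real polynomials in $\mathcal P$. For $p\in\mathcal H$, the Hermitian $X$ with $p_X=p$, modulo diagonal unitary conjugation, correspond to the points of a single connected component $\mathcal T_p$ of $\{\mathcal L:\ \mathcal L\otimes\overline{\mathcal L}\simeq K\}$. The real symmetric $X$, modulo diagonal sign changes, correspond to the $\mathcal L\in\mathcal T_p$ with $\mathcal L^2\simeq K$. See \cite{V2}, \cite{HV}.
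\item[\rm{(c)}] Let $h(X)$ run through the coefficients of the polynomials $\tr(X+tY)^n$ in $t$. The Lax equations $\dot X=i[Y,\nabla h(X)]$ preserve $p_X$ and act on $\mathcal T_p$ by translations, whose velocities span the tangent space. See \cite{AvM}, \cite{G}.
\end{enumerate}
At a smooth point of the curve, $zI-X-tY$ has corank one. So if $X$ is Hermitian with $p_X\in\mathcal H$, then $X+tY$ has simple eigenvalues for all real $t$.

\subsection{Theta functions}

Let $p\in\mathcal H$ and $C=C_p$. The classes in $H_1(C,\b Z)$ which change sign under complex conjugation form a primitive Lagrangian sublattice. We choose a symplectic basis $\mathfrak a_j,\mathfrak b_j$ in which the $\mathfrak a_j$ span this sublattice. Let $\omega=(\omega_1,\ldots,\omega_g)$ be the normalized holomorphic differentials, $\tau$ the period matrix and $E$ the prime form. Let $B(P,Q)$ be the fundamental bidifferential, which has vanishing $\mathfrak a$-periods and $\mathfrak b$-periods $2\pi i\,\omega$. Finally,
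$$\theta(u)=\sum_{n\in\b Z^g}e^{\pi i\,n\cdot\tau n+2\pi i\,n\cdot u},\qquad L:=\log\theta.$$
By Riemann's theorem we identify the bundles of degree $g-1$ with points $u\in\b C^g/(\b Z^g+\tau\b Z^g)$, such that those with sections are the zeros of $\theta$ and $\mathcal L\mapsto K\otimes\mathcal L^{-1}$ becomes $u\mapsto-u$.

\begin{lemma}\label{torus}
We have $\mathcal T_p=\b R^g/\b Z^g$, and the real symmetric matrices correspond to $\mathcal D:=\frac12\b Z^g/\b Z^g$. The function $\theta$ is positive on $\mathcal T_p$, does not depend on the choice of the basis, and satisfies
\begin{equation}\label{thetabound}
\theta(u)^4\le2^g\sum_{\delta\in\mathcal D}\theta(\delta)^4\qquad(u\in\mathcal T_p).
\end{equation}
\end{lemma}

\begin{proof}
By the choice of the $\mathfrak a_j$, conjugation acts on bundles of degree $0$ by $u\mapsto-\bar u$, and $S:=\tau+\bar\tau$ is an integer matrix. Thus $\mathcal T_p$ is a coset of $\b R^g/\b Z^g$. It is stable under $u\mapsto-u$, and so contains a half-period $e''+\tau e'$ with all its translates by $\mathcal D$. If $e'\notin\b Z^g$, one of these is odd and hence a zero of $\theta$, contrary to (a). This proves the first two claims.

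The involution $\mathcal L\mapsto K\otimes\overline{\mathcal L}{}^{-1}$ now reads $u\mapsto\bar u$, and it preserves the theta divisor. Moreover $\overline{\theta(\bar u)}=\theta(u+\frac12\diag S)$. Since no nontrivial translation preserves the theta divisor, $S$ has even diagonal. Therefore
$$\theta(u)=\sum_n\epsilon_n\,e^{-\pi n\cdot(\operatorname{Im}\tau)n+2\pi i\,n\cdot u}$$
with signs $\epsilon_n$ depending on $n$ modulo $2$ only. On $\mathcal T_p$ this function is real, has no zeros and has mean $1$, so it is positive. Another admissible basis changes the series by a relabelling and a half-period shift, and the identification of the bundles changes in the same way.

For $\nu\in(\b Z/2)^g$ put $r_\nu=\sum_{n\equiv\nu}e^{-\pi n\cdot(\operatorname{Im}\tau)n}$. Parseval's identity on $\mathcal D$ gives
$$\sum_\delta\theta(\delta)^2=2^g\sum_\nu r_\nu^2\ge\Bigl(\sum_\nu r_\nu\Bigr)^2\ge\theta(u)^2,$$
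and (\ref{thetabound}) follows by the Cauchy--Schwarz inequality.
\end{proof}

We need Fay's identity \cite[Corollary 2.12]{F}. With $w=\int_Q^P\omega$ it states
\begin{equation}\label{fay}
B_u(P,Q):=B(P,Q)+\sum_{j,l}\omega_j(P)\omega_l(Q)\,\partial_j\partial_lL(u)=\frac{\theta(u+w)\,\theta(u-w)}{\theta(u)^2E(P,Q)^2}.
\end{equation}
For $Q=(z,t)\in C$ let $\Pi_Q=\operatorname{adj}(zI-X-tY)/\partial_zp$ be the eigenprojection of $X+tY$ for the eigenvalue $z$. If $X$ corresponds to $u$, then
\begin{equation}\label{overlap}
\tr(\Pi_P\Pi_Q)=(t(P)-t(Q))^2\,\frac{B_u(P,Q)}{dt(P)\,dt(Q)}.
\end{equation}
Indeed, $\Pi\,dt=r\,\ell$ with a column $r$ and a row $\ell$ of holomorphic sections of $\mathcal L_X(1)$ and $K\otimes\mathcal L_X^{-1}(1)$, in one order or the other, and $\ell r=dt$. As $\ell(P)r(Q)=0$ for distinct points over the same $t$, the quotient $\ell(P)r(Q)/(t(P)-t(Q))$ has just a simple pole on the diagonal, with residue $1$. It is therefore the Szeg\H o kernel $\pm\theta(u\pm w)/(\theta(u)E(P,Q))$; cf.\ \cite{BV}. Now (\ref{overlap}) follows from (\ref{fay}).

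\subsection{Variational formulas}

All objects on $\mathcal H$ are real-analytic, and we admit complex tangent vectors. We describe a tangent vector $\dot p$ by the velocity $f=-\dot p/\partial_zp$ of the coordinate $z$ at fixed $t$. This is a meromorphic function on $C$. A variation $\dot X$ of the matrix gives $f(Q)=\tr(\Pi_Q\dot X)$.

By a \emph{real point} $P$ we mean a number $t_P\in\b R$ together with the $i$-th of the eigenvalues $x_1>\ldots>x_N$ of $X+t_PY$. When $p$ varies, $t_P$ and $i$ are kept fixed. Put
$$\sigma_P:=2\sum_{j\ne i}\frac1{x_i-x_j},\qquad B^P:=\frac{B(P,.\,)}{dt(P)},\qquad B_u^P:=\frac{B_u(P,.\,)}{dt(P)},$$
$$D:=\sum_j\omega_j\,\partial_j,\qquad D_P:=\sum_j\frac{\omega_j(P)}{dt(P)}\,\partial_j .$$
Here $\partial_j$ acts on the argument of $\theta$, so that for instance $D^2L(u)$ is a quadratic differential on $C$, and $B_u^P=B^P+D_PDL(u)$. For a differential $\eta$ we denote by $[\eta]$ the tangent vector with $f=(t-t_P)^2\eta/dt$, whenever there is one. By (\ref{overlap}), the variation $\dot X=\Pi_P$ induces
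\begin{equation}\label{V}
V_{u,P}:=[B_u^P]=[B^P]+\sum_jD_P\partial_jL(u)\cdot[\omega_j].
\end{equation}

Let $\mathcal H'\subset\mathcal H$ be the set where $t:C\to\b P^1$ has $N(N-1)$ distinct branch values $t_\rho$, each with one simple ramification point $\rho$. It is open and dense, since its Zariski-open defining condition holds for small perturbations of $N$ lines in general position. At $\rho$ we use the coordinate $\zeta=(t-t_\rho)^{1/2}$ and write $z=z(\rho)+z_1\zeta+\ldots$, where $z_1\neq0$. A tangent vector with $f\,dt=(f_0+f_1\zeta+\ldots)\,d\zeta$ moves $t_\rho$ with velocity $-f_0/z_1$. For a holomorphic cubic differential $\phi$ near the points $\rho$ put
$$\Lambda(\phi):=-\sum_\rho\Res_\rho\frac{(t-t_P)^2\phi}{dt\,dz}=-\sum_\rho\frac{(t_\rho-t_P)^2}{2z_1}\cdot\frac{\phi}{d\zeta^3}(\rho).$$
Rauch's formulas (see \cite{KK}) say that $\partial\omega_j(Q)/\partial t_\rho=\Res_\rho B(Q,.\,)\,\omega_j/dt$ at fixed $t(Q)$, and $\partial\tau_{jl}/\partial t_\rho=2\pi i\Res_\rho\omega_j\omega_l/dt$. Together with the heat equation for $\theta$, they give on $\mathcal H'$, for fixed $u$,
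\begin{equation}\label{rauch}
[\eta]\,\frac{\omega_j(P)}{dt(P)}=\Lambda(\eta B^P\omega_j),\qquad
[\eta]\,\theta(u)=\tfrac12\Lambda\bigl(\eta\,D^2\theta(u)\bigr).
\end{equation}

\section{Divergence identities on the space of curves}

In the coordinates given by the eigenvalues and eigenvectors of $X+t_PY$, the Lebesgue measure is $|\varpi(x)|^\beta dx$ times an invariant measure, and the vector field $X\mapsto\Pi_P$ is $\partial/\partial x_i$. Hence
\begin{equation}\label{classical}
\dv\Pi_P=\sigma_P\ \text{ on }H_N(\b C),\qquad\dv\Pi_P=\tfrac12\sigma_P\ \text{ on }H_N(\b R).
\end{equation}
Our aim is an identity of this kind with the factor $3/4$.

Let $m$ be the image on $\mathcal H$ of the Lebesgue measure of $H_N(\b C)$. By (a), (b) and Lemma \ref{torus}, $X\mapsto p_X$ is a submersion on $H_N(\b C)\setminus\{\mathfrak d=0\}$. On $H_N(\b R)\setminus\{\mathfrak d=0\}$, modulo sign changes, it is a covering of $\mathcal H$ whose sheets are locally labelled by $\delta\in\mathcal D$. The Lax flows in (c) preserve the Lebesgue measure, because $i\operatorname{ad}Y$ is skew-symmetric. So in the variables $(p,u)$ the Lebesgue measure of $H_N(\b C)$ becomes $dm(p)\,du$.

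\begin{lemma}\label{flat}
\begin{enumerate}\itemsep=0pt
\item[\rm{(1)}] As $P$ runs through the real points, the vectors $[B^P]$ span the tangent space of $\mathcal H$. The same holds for the $V_{\delta,P}$ with fixed $\delta\in\mathcal D$.
\item[\rm{(2)}] $\dv_m[B^P]=\sigma_P$ and $\dv_m[\omega_j]=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have $[B^P]=\int V_{u,P}\,du$, since derivatives of $L$ have mean zero. Every real covector has the form $f\mapsto\sum_Qc_Qf(Q)$ with finitely many real points $Q$. Suppose it annihilates all $[B^P]$. Evaluating it on $\sum_Qc_Q[B^Q]$ gives $\int\tr(\sum_Qc_Q\Pi_Q)^2\,du=0$. Thus $\sum_Qc_Q\Pi_Q=0$, and the covector vanishes because $X\mapsto p_X$ is a submersion. The same argument without the integral applies to the $V_{\delta,P}$.

(2) The first formula is the average of (\ref{classical}) over $u$. For the second, consider the volume form
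$$\Omega:=\det\Bigl(\oint_{\mathfrak a_j}\frac{z^at^b\,dt}{\partial_zp}\Bigr)_{j;\ a+b\le N-3}\,dp,$$
which is invariant under translations of $t$. We may thus take $t_P=0$ and write $p=p_0(z)+tp_1(z)+t^2r(z,t)$. The $x_j$ are the zeros of $p_0$. Let $x_j'=-p_1(x_j)/p_0'(x_j)$ be the slopes of the curve at these points, so that $\sum x_j'=\sum y_j$, and let $c_j=\oint_{\mathfrak a_j}z\,dt/t^2$. The Jacobians of $p_0$ with respect to $x$, and of $p_1$ with respect to $x'_1,\ldots,x'_{N-1}$, are both $\pm\varpi(x)$. The Jacobian of $c$ with respect to $r$ is the determinant above, up to sign. So $(x,x',c)$ are local coordinates, and $\Omega=\pm\varpi(x)^2\,dx\,dx'\,dc$.

For any tangent vector, $f\,dt/t^2$ is holomorphic except for the principal parts $(\dot x_j/t^2+\dot x_j'/t)\,dt$ over $t=0$, and its $\mathfrak a$-periods are $\dot c_j$. Hence $\partial/\partial x_i=[B^P]$ and $\partial/\partial c_j=[\omega_j]$. This proves both formulas with $\Omega$ in place of $m$. In particular, all $[B^P]$ annihilate $dm/|\Omega|$. By (1) this density is locally constant, which finishes the proof.
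\end{proof}

We next turn to real matrices. Let $m_\delta$ be the image of the Lebesgue measure on the sheet $\delta$ of $H_N(\b R)$, and define the positive functions $A_\delta$ locally by
$$m_\delta=A_\delta\,\theta(\delta)^4\,m.$$
On $\mathcal H'$ we also put, with all derivatives of $L$ taken at $\delta$,
$$\Upsilon_{\delta,P}:=\Lambda\bigl(3B_\delta^P\,D^2L+\tfrac12D_PD^3L\bigr).$$

\begin{lemma}\label{real}
$\ V_{\delta,P}\log A_\delta=-\frac12\sigma_P-\Upsilon_{\delta,P}$.
\end{lemma}

\begin{proof}
By (\ref{rauch}), $[\eta]L=\frac12\Lambda(\eta\,(D^2L+(DL)^2))$, and the odd derivatives of $L$ vanish at $\delta$. So (\ref{V}), (\ref{rauch}) and Lemma \ref{flat} give
\begin{align*}
\dv_mV_{\delta,P}&=\sigma_P+\Lambda(B^PD^2L)+\tfrac12\Lambda\bigl(D_PD^3L+2\,D_PDL\cdot D^2L\bigr)\\
&=\sigma_P+\Lambda\bigl(B_\delta^PD^2L+\tfrac12D_PD^3L\bigr).
\end{align*}
Moreover $V_{\delta,P}\log\theta(\delta)^4=2\Lambda(B_\delta^PD^2L)$. By (\ref{classical}), these two expressions and $V_{\delta,P}\log A_\delta$ add up to $\frac12\sigma_P$.
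\end{proof}

The following lemma explains the exponent $4$ in the definition of $A_\delta$. It is a relative of the Kadomtsev--Petviashvili equation for theta functions, cf.\ \cite{D}.

\begin{lemma}\label{residue}
There is a $1$-form $\alpha$ on $\mathcal H'$, independent of $\delta$ and $P$, such that
$$\Upsilon_{\delta,P}+\tfrac12\sigma_P+\alpha(V_{\delta,P})=0.$$
\end{lemma}

\begin{proof}
For $Q,R\in C$ put $w=\int_R^Q\omega$ and
$$F(Q,R):=B_\delta(Q,R)\cdot\Bigl(\int_R^QB^P+(D_PL)(\delta+w)\Bigr).$$
The second factor is single-valued: along $\mathfrak b_j$ its two terms change by $\pm2\pi i\,\omega_j(P)/dt(P)$. By (\ref{fay}) the first factor is $\theta(\delta+w)^2/(\theta(\delta)E(Q,R))^2$, which cancels the poles of $D_PL$. So $F$ is an antisymmetric bidifferential whose only poles are simple ones along $Q=R$, $Q=P$ and $R=P$. Consider the rational function
$$\Psi(t):=(t-t_P)^2\sum_{Q\ne R}\frac{F(Q,R)}{(z(Q)-z(R))\,dt(Q)\,dt(R)},$$
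where $Q,R$ run through the points over $t$. It is regular at $t_P$ and $O(t^{-3})$ at infinity. Hence its residues at the $t_\rho$ add up to zero.

Fix $\rho$. The pairs with at most one point near $\rho$ contribute a function which is even in $\zeta$ and $O(1/\zeta)$, hence regular. The two remaining pairs contribute
\begin{equation}\label{pair}
-\frac{(t-t_P)^2\,F(\zeta,-\zeta)}{2\zeta^2\,(z(\zeta)-z(-\zeta))}.
\end{equation}
Here and below, differentials are expressed in the coordinate $\zeta$. With a constant $b_\rho$ depending only on the curve, and with $D$ evaluated at $\rho$, we have
\begin{align*}
B_\delta(\zeta,-\zeta)&=\frac1{4\zeta^2}+b_\rho+D^2L+O(\zeta^2),\\
\int_{-\zeta}^\zeta B^P+(D_PL)(\delta+w)&=\int_{-\zeta}^\zeta B_\delta^P+\frac{(2\zeta)^3}6D_PD^3L+O(\zeta^5).
\end{align*}
Therefore
$$F(\zeta,-\zeta)=\Bigl(\frac1{4\zeta^2}+b_\rho\Bigr)\int_{-\zeta}^\zeta B_\delta^P+\frac{2\zeta}3\Bigl(3B_\delta^P(\rho)D^2L+\frac12D_PD^3L\Bigr)+O(\zeta^3).$$
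After insertion into (\ref{pair}), the error term has no residue in $t=t_\rho+\zeta^2$. The residues of the second term, summed over $\rho$, give $\frac13\Upsilon_{\delta,P}$.

For the first term, let $f$ describe the tangent vector $V_{\delta,P}$, so that $B_\delta^P=f\,dt/(t-t_P)^2$. Then
$$(t-t_P)^2\int_{-\zeta}^\zeta B_\delta^P=\int_{-\zeta}^\zeta f\,dt+\frac{8f_0}{3(t_\rho-t_P)}\,\zeta^3+O(\zeta^5).$$
The integral on the right contributes $\frac13\alpha(V_{\delta,P})$, where
$$\alpha(f):=-3\sum_\rho\Res_{t=t_\rho}\frac{(\frac1{4\zeta^2}+b_\rho)\int_{-\zeta}^\zeta f\,dt}{2\zeta^2\,(z(\zeta)-z(-\zeta))}\,dt$$
depends neither on $\delta$ nor on $P$. The term with $\zeta^3$ contributes
$$-\sum_\rho\frac{f_0}{6z_1(t_\rho-t_P)}=\frac16\,V_{\delta,P}\log\prod_\rho(t_P-t_\rho)=\frac16\sigma_P.$$
The last step holds because $\varpi(y)^2\prod_\rho(t_P-t_\rho)=\varpi(x)^2$, and $V_{\delta,P}$ moves $x_i$ with unit speed and fixes the other $x_j$. Adding the three contributions proves the lemma.
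\end{proof}

Lemmas \ref{flat}(1), \ref{real} and \ref{residue} show that $d\log A_\delta=\alpha$ on $\mathcal H'$ for every $\delta$. So the quotients $A_\delta/A_{\delta'}$ are locally constant on $\mathcal H$.

\begin{definition}\label{defA}
We put $A:=\min_{\delta\in\mathcal D}A_\delta$, and define $W=W_y$ on $H_N(\b C)\setminus\{\mathfrak d=0\}$ by (\ref{weight}).
\end{definition}

The function $A$ is positive and real-analytic on $\mathcal H$, and Lemma \ref{real} holds with $A$ in place of each $A_\delta$. We can now prove the central identity.

\begin{theorem}\label{divergence}
For every real point $P$ and every $\Phi\in C_c^\infty(\mathcal H)$,
$$\int_{H_N(\b C)}\Bigl(\tr\bigl(\Pi_P\nabla(\Phi\circ p)\bigr)+\tfrac34\,\sigma_P\,\Phi(p_X)\Bigr)W(X)\>dX=0.$$
\end{theorem}

\begin{proof}
Put $Z:=\int\theta(u)^2V_{u,P}\,du$ and $\Theta(v):=\sum_ne^{2\pi i\,n\cdot\tau n+4\pi i\,n\cdot v}$. Multiplication of the theta series gives
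\begin{equation}\label{addition}
\int\theta(u+v)\theta(u-v)\,du=\Theta(v),\qquad\sum_{\delta\in\mathcal D}\theta(\delta+v)\theta(\delta-v)=2^g\,\Theta(0)\Theta(v).
\end{equation}
From now on $\Theta$ and its derivatives are taken at $v=0$. As $dX$ corresponds to $dm\,du$, we have to show that
\begin{equation}\label{goal}
\dv_m(A^{1/2}Z)=\tfrac34\,\sigma_P\,A^{1/2}\,\Theta .
\end{equation}
By continuity it suffices to do so on $\mathcal H'$.

The numbers $q_\delta:=\theta(\delta)^2/(2^g\Theta^2)$ add up to $1$. We have
$$\theta(u+v)\theta(u-v)=\theta(u)^2\exp\bigl(\partial_v^2L(u)+\tfrac1{12}\partial_v^4L(u)+\ldots\bigr).$$
Comparing terms of order $2$ and $4$ in (\ref{addition}), we obtain
\begin{align}
\int\theta^2\,\partial_j\partial_lL\,du&=\tfrac12\partial_j\partial_l\Theta=\Theta\sum_\delta q_\delta\,\partial_j\partial_lL(\delta),\label{second}\\
D_PD^3\Theta&=\Theta\sum_\delta q_\delta\bigl(2D_PD^3L+12\,D_PDL\cdot D^2L\bigr)(\delta).\label{fourth}
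\end{align}
By (\ref{V}) and (\ref{second}),
$$Z=\Theta\,[B^P]+\tfrac12\sum_jD_P\partial_j\Theta\cdot[\omega_j]=\Theta\sum_\delta q_\delta V_{\delta,P}.$$
The heat equation for $\Theta$ reads $[\eta]\Theta(v)=\frac14\Lambda(\eta D^2\Theta(v))$. From the first expression for $Z$, Lemma \ref{flat} and (\ref{rauch}) we thus get
$$\dv_mZ=\sigma_P\Theta+\Lambda\bigl(\tfrac14B^PD^2\Theta+\tfrac12B^PD^2\Theta+\tfrac18D_PD^3\Theta\bigr)=\sigma_P\Theta+\frac\Theta2\sum_\delta q_\delta\Upsilon_{\delta,P},$$
where (\ref{second}) and (\ref{fourth}) were used in the last step. The second expression for $Z$ and Lemma \ref{real} give
$$Z\log A^{1/2}=-\tfrac14\sigma_P\Theta-\frac\Theta2\sum_\delta q_\delta\Upsilon_{\delta,P}.$$
The sum of the last two equations is (\ref{goal}).
\end{proof}

\section{Estimates near the singular curves}

The test functions in Theorem \ref{divergence} vanish near $\{\mathfrak d=0\}$, where $W$ may be unbounded. Two estimates remove this restriction. We equip $H_N(\b C)$ with the Hilbert--Schmidt norm, and denote by $\mathcal K$ an arbitrary ball centered at $0$.

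\begin{lemma}\label{L2}
$W\in L^2(\mathcal K)$.
\end{lemma}

\begin{proof}
The norm of $X$ depends on $p_X$ only, so $\mathcal K$ corresponds to a set $\mathcal K'\subset\mathcal H$. By (\ref{thetabound}) and the definition of $A$,
$$\int_{\mathcal K}W^2\,dX=\int_{\mathcal K'}\int\theta(u)^4du\>A\,dm\le2^g\int_{\mathcal K'}\sum_\delta A_\delta\,\theta(\delta)^4\,dm .$$
The last integral is the volume of $\mathcal K\cap H_N(\b R)$.
\end{proof}

\begin{lemma}\label{capacity}
There is a constant $c=c(\mathcal K,y)$ such that for $0<\epsilon<1/2$,
$$\int_{\mathcal K\cap\{|\mathfrak d|\ge\epsilon\}}\frac{|\nabla\mathfrak d|^2}{\mathfrak d^2}\>dX\le c\,\log\frac1\epsilon .$$
\end{lemma}

\begin{proof}
Let $\mathcal S$ be the zero set of $\mathfrak d$ in the space of all complex matrices. We first show that at a generic point of each component of $\mathcal S$, the normal $G$ with respect to the form $\tr(XX')$ satisfies $\tr G^2=0$. The matrices $X$ for which $zI-X-tY$ has corank at least $2$ for some $(z,t)$ form a set of codimension at least $4-2=2$. The curves $C_p$ are reduced and smooth at infinity. So near a generic point of $\mathcal S$ we can choose a singular point $(z,t)$ of the curve analytically in $X\in\mathcal S$, and there $G:=\operatorname{adj}(zI-X-tY)$ has rank one. Differentiation of $p_X(z,t)=0$ along $\mathcal S$ shows that $G$ is normal to $\mathcal S$. Finally $\tr G=\partial_zp=0$, whence $\tr G^2=(\tr G)^2=0$.

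Choose a basis of $H_N(\b C)$ consisting of unit vectors $e$ at which the leading homogeneous part of $\mathfrak d$ does not vanish. It suffices to treat $\partial_e\mathfrak d$ for one such $e$. Let $r(X)$ be the smallest modulus of a complex root $\varsigma$ of $\mathfrak d(X+\varsigma e)=0$. On $\mathcal K$ we have
$$|\partial_e\mathfrak d/\mathfrak d|\le\deg\mathfrak d/r\qquad\text{and}\qquad|\mathfrak d|\le c_1r.$$
The lemma therefore follows, by a dyadic decomposition in $r$, from the bound
\begin{equation}\label{wegner}
\operatorname{vol}\{X\in\mathcal K:\ r(X)<\epsilon\}\le c_2\,\epsilon^2 .
\end{equation}

For $X$ outside a proper algebraic subset, the line $X+\b Ce$ meets $\mathcal S$ transversally and only in generic points. Each root $\varsigma$ is then locally analytic in $X$, with $d\varsigma=-\tr(G\,dX)$, where $G$ is normalized by $\tr(Ge)=1$. Write $G=G_1+iG_2$ with Hermitian $G_1,G_2$. The relation $\tr G^2=0$ means that $G_1$ and $G_2$ are orthogonal and of equal norm, and $\|G_1\|\ge\tr(G_1e)=1$. So $\varsigma$, as a map from $H_N(\b C)$ to $\b C$, has Jacobian $\|G_1\|^2\ge1$.

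For fixed $\varsigma_0$, the level sets $\{\varsigma=\varsigma_0\}$ of all these branches form a semialgebraic set of dimension at most $N^2-2$, whose complexity is bounded independently of $\varsigma_0$. By Crofton's formula, its $(N^2-2)$-dimensional measure in $\mathcal K$ is uniformly bounded; see \cite[Chapter 5]{YC}. The coarea formula, integrated over $|\varsigma_0|<\epsilon$, now yields (\ref{wegner}).
\end{proof}

From now on $k=3/4$. For a smooth permutation-equivariant vector field $h$ on $\b R^N$ we put
$$\dv_kh:=\sum_i\partial_ih_i+2k\sum_{i<j}\frac{h_i-h_j}{x_i-x_j},$$
which is a continuous function. Let $h(X)$ be the matrix with the eigenvectors of $X$ and the eigenvalues $h_i(s(X))$.

\begin{proposition}\label{parts}
Let $h$ be as above with compact support, and let $\psi$ be a smooth symmetric function on $\b R^N$. Let $(X_0,X_1)$ stand for $(X,X+Y)$ or for $(X+Y,X)$. Then
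$$\int_{H_N(\b C)}\Bigl(\dv_kh(s(X_0))\,\psi(s(X_1))+\tr\bigl(h(X_0)\,(\nabla\psi)(X_1)\bigr)\Bigr)W(X)\>dX=0 .$$
\end{proposition}

\begin{proof}
Choose a smooth $\chi:\b R\to[0,1]$ with $\chi=0$ on $]-\infty,-2]$ and $\chi=1$ on $[-1,\infty[$, and put $\chi_n:=\chi(n^{-1}\log|\mathfrak d|)$. By Lemma \ref{capacity}, $\int_{\mathcal K}|\nabla\chi_n|^2\,dX=O(1/n)$.

The function $h_i(s(X_0))\,\psi(s(X_1))\,\chi_n$ depends on $p_X$ only and belongs to $C_c^\infty(\mathcal H)$. We apply Theorem \ref{divergence} to it, with the real point given by the $i$-th eigenvalue of $X_0$, and sum over $i$. As $\frac34\sigma_P=2k\sum_{j\ne i}(x_i-x_j)^{-1}$, we obtain the asserted identity with $\chi_nW$ in place of $W$, up to the error
$$\int\psi(s(X_1))\,\tr\bigl(h(X_0)\nabla\chi_n\bigr)\,W\,dX .$$
This error tends to $0$ by Lemma \ref{L2} and the Cauchy--Schwarz inequality. The main term converges by dominated convergence.
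\end{proof}

\section{The product formula}

\begin{proof}[Proof of Theorems \ref{main} and \ref{model}]
Let first $y_1>\ldots>y_N$. By Lemma \ref{L2}, the image $\mu$ of $W\,dX$ under $X\mapsto(s(X),s(X+Y))$ is a nonzero positive Radon measure on $\Xi_N\times\Xi_N$. Its first marginal gives no mass to the walls. Proposition \ref{parts} with $\psi=1$ and $h$ supported off the walls shows that the marginal $\mu_1$ satisfies $\partial_i(\mu_1/w_k)=0$ in the open chamber for all $i$. Hence
$$d\mu(x,\xi)=c\,w_k(x)\,dx\>d\nu_x(\xi)$$
with a constant $c>0$ and probability measures $\nu_x$. By Weyl's integration formula, $\nu_x$ is for almost all $x$ the law described in Theorem \ref{model}. It is supported in the Horn polytope, where the Hoffman--Wielandt inequality gives
\begin{equation}\label{HW}
|\xi-x|\le|y|,\qquad|\xi-y|\le|x|.
\end{equation}

Fix $\lambda\in\Xi_N$ and put $\mathcal J(x):=\int J_k(\xi,\lambda)\,d\nu_x(\xi)$. By (\ref{Jbound}) and (\ref{HW}),
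\begin{equation}\label{growth}
0<\mathcal J(x)\le e^{|\lambda||y|}\,e^{\langle x,\lambda\rangle}.
\end{equation}
Let $\phi,\psi\in C_c^\infty(\b R^N)$ be symmetric. We apply the first version of Proposition \ref{parts} to $(\nabla\phi,\psi)$, and the second to $(\nabla\psi,\phi)$. The trace terms agree, and so
$$\int\Delta_k\phi(x)\,\psi(\xi)\,d\mu=\int\phi(x)\,\Delta_k\psi(\xi)\,d\mu .$$
By (\ref{HW}), $\psi$ need not have compact support here. The choice $\psi=J_k(\,.\,,\lambda)$ gives
$$\int\Delta_k\phi\cdot\mathcal J\,w_k\,dx=|\lambda|^2\int\phi\cdot\mathcal J\,w_k\,dx .$$
The function $\phi=\Gamma_t(x_0,.\,)$ and its derivatives have Gaussian decay. Radial cut-offs and (\ref{growth}) therefore extend the last identity to this $\phi$. It follows that $e^{-t|\lambda|^2}T_t\mathcal J$ does not depend on $t>0$. Letting $t\to0$, we see that this continuous function agrees with $\mathcal J$ almost everywhere, and we denote it by $\mathcal J$ as well.

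We now use the classical heat kernel argument for Liouville theorems. By (\ref{heat}),
$$\mathcal J(x_0)=e^{-|x_0|^2/4t}\int_{\Xi_N}J_k(x_0,\eta)\>d\kappa_t(\eta),$$
where $\kappa_t$ is the image of $e^{-t|\lambda|^2}\Gamma_t(0,x)\mathcal J(x)w_k(x)\,dx$ under $x\mapsto x/2t$. The measure $\kappa_t$ has total mass $\mathcal J(0)$. By (\ref{growth}), its density is at most a constant times
$$t^{\gamma+N/2}\,e^{-t|\eta-\lambda|^2}\,w_k(\eta).$$
As $t\to\infty$ we conclude that $\mathcal J(x_0)=\mathcal J(0)J_k(x_0,\lambda)$. The second inequality in (\ref{HW}), for $x\to0$, shows that $\mathcal J(0)=J_k(y,\lambda)$.

Thus for almost all $x$, the measure $\nu_x$ satisfies (\ref{product}) for all $\lambda$ in a countable dense subset of $\Xi_N$. By continuity and analyticity it does so for all $\lambda\in\b C^N$. An arbitrary pair $(x,y)$ is a limit of such pairs. The corresponding measures have uniformly bounded supports, and every weak limit point satisfies (\ref{product}) and is supported in the Horn polytope of $(x,y)$. Uniqueness was recalled in Section 2.1.
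\end{proof}

\begin{proof}[Proof of Corollary \ref{hyper}]
Uniqueness in (\ref{product}) and the bound (\ref{HW}) imply that $(x,y)\mapsto\mu_{x,y}$ is weakly continuous. The convolution therefore extends to bounded measures, where it preserves probability measures and compact supports. It is commutative and associative with identity $\delta_0$, because the $J_k(\,.\,,i\lambda)$ are multiplicative and separate measures. For the same reason, $J_k(\bar x,i\lambda)=\overline{J_k(x,i\lambda)}$ shows that the involution is compatible with the convolution.

If $0$ lies in the Horn polytope of $(x,y)$, then $y=\bar x$. Conversely, the spectral representation of the heat kernel \cite{R1} gives
$$\int\Gamma_t(0,\xi)\>d\mu_{x,\bar x}(\xi)=c\int_{\b R^N}e^{-t|\lambda|^2}\,|J_k(x,i\lambda)|^2\,w_k(\lambda)\,d\lambda$$
with $c>0$. The right side increases as $t\downarrow0$. The left side would tend to zero if $0$ were not in the support of $\mu_{x,\bar x}$.
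\end{proof}

\begin{remarks}
\begin{enumerate}\itemsep=0pt
\item[\rm{(1)}] The value $\beta=3/2$ enters twice. The terms $\Upsilon_{\delta,P}$ in the proof of Theorem \ref{divergence} cancel for the exponent $1/2$ of $A$. For this same exponent, $W^2$ is dominated by the Lebesgue measure of the real symmetric matrices, which is exactly the integrability that Lemma \ref{capacity} requires.
\item[\rm{(2)}] The constant $\Theta(0)$ is the Siegel theta series of the root lattice $A_1$, and the $\theta(\delta)^4$ which describe $\beta=1$ belong to the lattice $D_4$. These are the members with central charge $c=1$ and $c=4$ of the series $A_1,A_2,G_2,D_4,F_4,E_6,E_7,E_8$ of Mathur, Mukhi and Sen \cite{MMS}, and in both cases $\beta=(10-c)/6$. We expect that the other members lead in the same way to positive product formulas in all ranks for $\beta=\frac43,\frac65,\frac45,\frac23,\frac12,\frac13$, with the weight $\theta(u)^3A^{2/3}$ for $\beta=\frac43$. We have not proved this. In particular, the estimates of Section 4 do not cover these cases.
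\end{enumerate}
\end{remarks}

\end{document}
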